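# The exact order of growth of arithmetic progressions in automatic sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(d)$ be the maximal length of a monochromatic arithmetic progression of difference $d$ in a sequence. Aedo, Grimm, Mañibo, Nagai and Staynova proved a polynomial lower bound for $A(d)$, along a subsequence, for fixed points of bijective substitutions. We prove that for every automatic sequence, either some $A(d)$ is infinite or $\max_{d\le D}A(d)\asymp D^{1/k}$ for an integer $k\ge1$. For bijective substitutions we find the best exponent that can be deduced from the column group. We also determine the exponent of the Vandermonde sequences in every prime base.

## 1. Introduction

For $S\subseteq\mathbb N=\{0,1,\dots\}$, let $A_S(d)$ be the supremum of the lengths of arithmetic progressions of difference $d$ in $S$. Let $\Lambda_S(N)$ be the length of the longest progression in $S\cap[0,N]$. For a sequence $w$ over a finite alphabet, $A_w$ and $\Lambda_w$ are the maxima of these quantities over the colour classes of $w$. Implied constants may depend on $S$ or $w$.

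A bijective substitution of length $L$ on an alphabet $\mathcal A$, with $|\mathcal A|\ge2$, has the form $\mathsf a\mapsto(\mathsf ag_0)\cdots(\mathsf ag_{L-1})$. Its columns $g_i$ are permutations, acting on the right. As in [1], we normalise $g_0=1$ and assume primitivity. The latter means that the column group $G=\langle g_i\rangle$ is transitive.

### Previous results

The best general results I know are those of Aedo, Grimm, Mañibo, Nagai and Staynova [1].

* Their main theorem gives, for aperiodic bijective substitutions, $A(d)\gtrsim d^{1/(|G|-1)}$ along a subsequence. They note that $|G|$ can be replaced by the exponent $\exp G$. They obtain linear growth for Abelian $G$ under a palindromicity condition.
* For the Vandermonde sequence in base $L$ they prove $A(d)\gg d^{1/(L-1)}$ along a subsequence.
* For Abelian $G$ and certain $L$ they prove $A(d)\ll d^{B}$ with some $B\ge1$.
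* They leave polynomial growth open for general constant-length substitutions, and even for one explicit six-letter example [1, §5].

Matching upper and lower bounds are known for some sequences with linear growth. These include generalised Thue–Morse words (Parshina [6]; see also [2]) and the Rudin–Shapiro word (Sobolewski [7]). I know of no earlier upper bound of the form $A(d)=o(d)$, as $d\to\infty$ through all integers, for an automatic sequence.

### New results

**Theorem 1.** *Let $w$ be any automatic sequence, in any base. There is an integer $\tau=\tau(w)\ge1$ such that $\Lambda_w(N)\asymp N^{1/\tau}$. If $\tau=1$, then $A_w(d)=\infty$ for some $d$. If $\tau\ge2$, then*
$$\max_{d\le D}A_w(d)\asymp D^{1/(\tau-1)}.$$
*The same holds for every automatic set that contains arbitrarily long progressions.*

In particular, $A_w(d)\ll d$ whenever all the $A_w(d)$ are finite.

For a transitive permutation group $G$ on $\mathcal A$, let $\kappa(G)$ be the least $t\geq1$ for which there are $\mathsf a\in\mathcal A$ and $\gamma_1,\dots,\gamma_{t-1}\in G$ such that
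$$\mathsf a\,x\gamma_1x\gamma_2\cdots\gamma_{t-1}x\quad\text{does not depend on }x\in G.$$
This is a variant of the length of a shortest mixed identity [3]. Clearly $2\le\kappa(G)\le\exp G$.

**Theorem 2.** *Let $G$ be a transitive permutation group on $\mathcal A$.*

*(a) Every fixed point of a bijective substitution with column group $G$ has $\tau\le\kappa(G)$.*

*(b) Let $L$ be prime, and choose $g_1,\dots,g_{L-1}\in G$ independently and uniformly. With probability tending to $1$ as $L\to\infty$, the column group is $G$ and every fixed point has $\tau=\kappa(G)$. In particular, the substitution is then aperiodic.*

So $1/(\kappa(G)-1)$ is the optimal exponent, as a function of $G$, in the main theorem of [1].

The gain can be large. In the dihedral group acting on $n\ge3$ points, $x^2\gamma x^2=\gamma$ for every $x$ and every reflection $\gamma$. Hence $\kappa\le4$, and the exponent $1/(\operatorname{lcm}(2,n)-1)$ of [1] improves to $1/3$.

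For Abelian $G$ we have $\kappa(G)=\exp G$, so every exponent $1/k$ occurs in Theorem 1. In this case there is also a bound that is independent of the group.

**Theorem 3.** *(a) If the column group is Abelian of exponent $m$, then $\tau\le\min(m,L)$.*

*(b) This is sharp for every prime $L$ and every $m\ge2$. Equality holds when $G=(\mathbb Z/m)^{L-1}$ acts on itself and $g_1,\dots,g_{L-1}$ is the standard basis.*

The Vandermonde sequence is $w_n=\sum_i n_in_{i+1}\bmod L$, where the $n_i$ are the base-$L$ digits of $n$.

**Theorem 4.** *For prime $L$, the Vandermonde sequence has $\tau=L$. Thus $A(d)\ll d^{1/(L-1)}$ for all $d$, and the exponent obtained in [1] is optimal.*

### Method and credit

We show that a long progression forces a family of progressions with a rigid digit structure, which we call a scheme. Repeating a digit block $\exp G$ times is the construction of [1]. The use of multiples of $d$ that leave a window of digits unchanged is borrowed from Spiegelhofer [8]. Lemma 8 is a counting argument familiar from the number-on-the-forehead model [4]. Lemma 9 is a variant of a result that Konieczny and Müllner [5] proved with Gowers norms; we give an elementary proof.

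## 2. Schemes

Let $\Sigma=\{0,\dots,L-1\}$. Words are written with the most significant digit first. We write $[x]$ for the value of a word $x$, and $(n)_B$ for the word of length $B$ representing $n\bmod L^B$. The digit in *position* $i$ is the coefficient of $L^i$.

For an automatic set $S$, fix a morphism $\phi$ from $\Sigma^*$ onto a finite monoid $\mathcal M$, and a set $F\subseteq\mathcal M$, such that
$$[x]\in S\iff\phi(x)\in F .$$
Leading zeros are allowed. We use a standard fact: the minimal ideal of $\mathcal M$ contains an idempotent $e$, and $e\mathcal Me$ is then a group with identity $e$.

**Definition.** A *$t$-scheme* for $S$, where $t\geq1$, consists of nonzero integers $c_1,\dots,c_t$ and a constant $C$ with the following property. For every $B$ in some infinite arithmetic progression, there are integers $a_1,\dots,a_t$ and words $u_0,\dots,u_t$ of length at most $C$ such that, for all integers $0\le y\le L^B/C$,
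$$0\le a_j+c_jy<L^B\quad(1\le j\le t),\qquad \big[u_0\,(a_1+c_1y)_B\,u_1\cdots(a_t+c_ty)_B\,u_t\big]\in S. \tag{1}$$

The numbers in (1) form a progression with $\gg L^B$ terms, all of size $\ll L^{tB}$. For large $B$, the contribution of the first block dominates the common difference, whose absolute value is therefore $\asymp L^{(t-1)B}$. So a $t$-scheme gives
$$\Lambda_S(N)\gg N^{1/t},\qquad\text{and}\qquad \max_{d\le D}A_S(d)\gg D^{1/(t-1)}\ \text{ if }t\ge2. \tag{2}$$
A $1$-scheme gives $A_S(d)=\infty$ for some $d$.

**Lemma 5.** *If $F$ meets the minimal ideal $\mathcal Me\mathcal M$, then $S$ has a $t$-scheme with $t=\exp(e\mathcal Me)$. Otherwise the progressions in $S$ have bounded length.*

*Proof.* Choose $u$ with $\phi(u)=e$. If $\phi(u')e\phi(u'')\in F$, then the words $u'\,(u\,(y)_B\,u)^t\,u''$ give the scheme.

Otherwise no expansion of an element of $S$ contains $u$. Given $a$ and $d$, choose $v$ with $L^{-|u|-1}\le d/L^v<L^{-|u|}$. For $0\le m\le L^{|u|+1}$, the points $(a+md)/L^v$ go round $\mathbb R/\mathbb Z$ in steps smaller than $L^{-|u|}$. So one of the numbers $a+md$ shows $u$ in the positions just below $v$, and it is not in $S$. ∎

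For a fixed point of a constant-length substitution, take $\mathcal M$ to be the monoid generated by the columns. Some colour class has $e\in F$, and $e\mathcal Me$ acts faithfully on the image of $e$. In the six-letter example of [1, §5] this image has two elements. So that example has $A(d)\gg d$ along a subsequence, which answers the question asked there.

The core of the paper is the following converse to (2).

**Theorem 6.** *Let $k\ge1$ be an integer. If $\sup_d A_S(d)\,d^{-1/k}=\infty$, then $S$ has a $t$-scheme for some $t\le k$.*

*Proof of Theorem 1, assuming Theorem 6.* Suppose $S$ contains arbitrarily long progressions. By Lemma 5 we may **define $\tau(S)$ as the least $t$ for which $S$ has a $t$-scheme**. The lower bounds follow from (2), and the case $\tau=1$ is then complete.

If $\tau\ge2$, Theorem 6 with $k=\tau-1$ gives $A_S(d)\ll d^{1/(\tau-1)}$. A progression in $S\cap[0,N]$ with $M\ge2$ terms and difference $d$ therefore has $M^{\tau-1}\ll d\le N/(M-1)$. Hence $M\ll N^{1/\tau}$.

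For a sequence, take the least $\tau(S)$ over the colour classes that contain arbitrarily long progressions. There is such a class by van der Waerden's theorem. ∎

For a fixed point $w$ of a bijective substitution we have $w_{[x]}=w_0\,\phi(x)$, where $\phi(i)=g_i$.

*Proof of Theorem 2(a).* Take $t=\kappa(G)$, and take $\mathsf a$ and $\gamma_j$ as in the definition of $\kappa$. Choose words with $w_0\phi(u_0)=\mathsf a$ and $\phi(u_j)=\gamma_j$. Then $[u_0(y)_Bu_1\cdots u_{t-1}(y)_B]$ has the same colour for all $y$. ∎

*Proof of Theorem 3(a).* The bound $\tau\le m$ follows from Theorem 2(a). For the other bound, put $U=(L^B-1)/(L-1)$. For $0\le y\le U$ consider the $L$ numbers
$$y+iU\quad(0\le i\le L-2),\qquad L^B-1-(L-1)y.$$
All of them lie in $[0,L^B)$. We claim that their digits in each position below $B$ are distinct. Their concatenation then contains every digit exactly $B$ times. Since $G$ is Abelian, this gives an $L$-scheme.

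Let $K=L^v$ with $1\le v\le B$. Let $\rho_0,\dots,\rho_{L-2},\rho_*\in[0,K)$ be the residues of the $L$ numbers modulo $K$. Then
$$(L-1)\rho_i+\rho_*+i+1\equiv0\pmod K.$$
If $\rho_i$ and $\rho_*$ had the same digit $s$ in position $v-1$, the left side would lie in $[sK+1,(s+1)K-1]$, which is impossible.

If $\rho_i$ and $\rho_{i'}$ have the same digit there, then $(L-1)(\rho_i-\rho_{i'})+i-i'$ is a multiple of $K$ of absolute value less than $K$. So it vanishes. Hence $L-1$ divides $i-i'$, and $i=i'$. ∎

## 3. Localising a long progression

**Proposition 7.** *Under the hypothesis of Theorem 6, there are integers $1\le t\le k$ and $r\ge1$, and nonzero integers $c_1,\dots,c_t$, with the following property. For every $Y$ there are*

* *integers $B,a_1,\dots,a_t$,*
* *a partition of the set $\mathbb N$ of positions into intervals $Z_1,\dots,Z_t$ of length $B$ and possibly empty intervals $W_1,\dots,W_r$, each family listed from the most significant down,*
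* *a map $n:\{0,\dots,Y\}^r\to S$,*

*such that*

*(i) the digits of $n(\mathbf y)$ in $Z_j$ represent the integer $a_j+c_j(y_1+\dots+y_r)$;*

*(ii) the digits of $n(\mathbf y)$ in $W_i$ do not depend on $y_i$.*

*Proof.* Take a sequence of triples $(a,d,M)$ with $d=o(M^k)$ and $a+md\in S$ for $0\le m<M$. Put $T=(Md^{1/k})^{1/2}$. Then
$$T\to\infty,\qquad T=o(M),\qquad d=o(T^k).$$
Asymptotic notation refers to this sequence, and *fixed* means constant along it. Assertions are meant for all sufficiently late terms. We write $\|\cdot\|$ for the distance to the nearest integer.

**Step 1: centres.** Let $\lambda=\lfloor\frac14\log_LT\rfloor$ and $R=4(k+1)$. Divide $[0,R\lambda)$ into $R$ intervals $I=[v-\lambda,v)$. For each $I$, Dirichlet's theorem gives
$$d/L^v=p_I/q_I+\beta_I,\qquad 1\le q_I\le T^{1/2},\qquad|q_I\beta_I|\le T^{-1/2}.$$
If $\beta_I\neq0$, define $z_I$ by $L^{z_I}\le T|\beta_I|L^v<L^{z_I+1}$. If $\beta_I=0$, put $z_I=v$. Since $q_I\beta_IL^v$ is an integer, $z_I\to\infty$ in both cases. Also put $z_*=\lceil\log_L(dT)\rceil$.

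Pass to a subsequence along which the difference of any two of these $R+1$ positions is constant or tends to $\pm\infty$. From each class of positions with constant differences keep one, making sure to keep $z_*$. Call the kept positions *centres*.

By a diagonal argument, we may assume that $T\|qd/L^z\|$ converges in $[0,\infty]$ for every centre $z$ and every fixed $q\ge1$. Call $z$ *resonant* if the limit is finite for some $q$. Fix one $q$ that works for all resonant centres. After passing to a further subsequence, each resonant centre satisfies
$$d/L^z=p_z/q+\beta_z,\qquad p_z\in\mathbb Z,\qquad T\beta_z\to b_z\in\mathbb R.$$
Consequently, for any integer $E\geq0$,
$$hd\equiv h\beta_zL^z\pmod{L^{z+E}}\qquad\text{whenever }qL^E\mid h. \tag{3}$$

The centre $z_*$ is resonant, and $b_{z_*}\ne0$. Call a resonant centre *special* if $b_z/b_{z_*}$ is a nonzero rational. Let $z_1>\dots>z_t$ be the special centres. Fix a real $\xi>0$ such that all the numbers $c_j:=\xi b_{z_j}$ are integers. For every other resonant centre, $\xi b_z$ is zero or irrational.

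**Step 2: $t\le k$.** Let $z$ be special, so that $|\beta_z|\asymp1/T$. The number $q\beta_zL^z$ is a nonzero integer, so $L^z\gg T$. Also $|q\beta_z|=\|qd/L^z\|\le qd/L^z$, so $L^z\ll dT$.

If $z>z'$ are both special, then $L^{z-z'}q\beta_z-q\beta_{z'}$ is an integer. It is nonzero because $z-z'\to\infty$. Hence $L^{z-z'}\gg T$. Altogether
$$T^t\ll L^{z_1}\ll dT=o(T^{k+1}),$$
so $t\le k$.

**Step 3: admissible steps.** Put $r=10R$. Given $Y$, fix $\varepsilon>0$ with
$$\varepsilon\,(2t+1)\,r\,(Y+1)^r<\tfrac12. \tag{4}$$
Fix $B$ with $|c_j|+1\le\varepsilon L^B$ for all $j$, and put $Z_j=[z_j,z_j+B)$. Call a positive integer $h=O(T)$ *admissible* if, for all $j$,
$$hd\equiv c_jL^{z_j}+\rho_j\pmod{L^{z_j+B}}\qquad\text{with }|\rho_j|\le\varepsilon L^{z_j}. \tag{5}$$

Let $Q=qL^B$. By (3), the following integers are admissible:

* every element of the set $H$ of multiples of $Q$ in $[\xi T,(\xi+\sigma)T]$, for a small fixed $\sigma>0$;
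* every multiple $h$ of $Q$ with $h/T\to\xi(1+iL^B)$, where $i\ge0$ is a fixed integer.

Call $h$ *null* on an interval $[v',v)$ if
$$hd\equiv\rho\pmod{L^v}\qquad\text{with }|\rho|\le\varepsilon L^{v'}. \tag{6}$$
For $v=\infty$ the congruence means equality. Call an interval *good* if some admissible $h$ is null on it. Subintervals of good intervals are good, and we count the empty interval as good.

**Step 4: covering by good intervals.**

(a) The interval $[R\lambda,\infty)$ is good, because $dT=o(L^{R\lambda})$.

(b) For a large fixed $E_0$ and each $I=[v-\lambda,v)$, both parts of $I\setminus[z_I-E_0,z_I+E_0)$ are good.

To see this, let $h$ run over the multiples of $Qq_I$ in $H$. Then $hd\equiv\rho(h):=h\beta_IL^v\pmod{L^v}$. If $\beta_I=0$, all of $I$ is good. Otherwise
$$|\rho(h)|\le(\xi+\sigma)L^{z_I+1}\le\varepsilon L^{z_I+E_0},$$
which settles the upper part.

The values $\rho(h)$ form a progression with step at most $QT^{-1/2}L^v=o(L^{v-\lambda})$. They span an interval of length at least $(\sigma-o(1))L^{z_I}\ge L^{z_I-E_0}$. So one of them is within $\varepsilon L^{v-\lambda}$ of a multiple of $L^{z_I-E_0}$. This settles the lower part.

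Now fix $E\ge B$ so large that each $[z_I-E_0,z_I+E_0)$ lies in $[z-E,z+E)$ for some centre $z$.

(c) If the centre $z$ is not resonant, then $[z-E,z+E)$ is good. Indeed, $T\|mQd/L^{z+E}\|\to\infty$ for every fixed $m\ge1$. Summing a geometric series gives
$$\sum_{h\in H}\exp\!\big(2\pi\mathrm i\,mhd/L^{z+E}\big)=o(|H|).$$
By Weyl's criterion, some $h\in H$ has $\|hd/L^{z+E}\|\le\varepsilon L^{-2E}$. This is (6).

(d) If $z$ is resonant but not special, then $[z-E,z+E)$ is good. Since $\xi b_z$ is zero or irrational, some fixed $i\ge0$ satisfies
$$\|\xi b_z(1+iL^B)/L^E\|<\varepsilon L^{-2E}.$$
Take a multiple $h$ of $qL^E$ with $h/T\to\xi(1+iL^B)$, and apply (3).

(e) The intervals $[z_j-E,z_j)$ and $[z_j+B,z_j+E)$ are good. Take a multiple $h$ of $qL^E$ with $h/T\to\xi$. By (3), $hd\equiv(c_j+o(1))L^{z_j}\pmod{L^{z_j+E}}$, so $h$ is null on both.

We have covered the complement of $\bigcup Z_j$ by at most $4R+3$ good intervals. Cut at their endpoints and at those of the $Z_j$. This partitions the complement into at most $r$ good intervals. Adding empty intervals if necessary, call them $W_1,\dots,W_r$. Choose an admissible $h_i$ that is null on $W_i$.

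**Step 5: avoiding carries.** Suppose $hd\equiv\rho\pmod{L^v}$ with $|\rho|\le\varepsilon L^v$. Say that $m$ *overflows* for $(h,v,\rho)$ if
$$\big((a+md)\bmod L^v\big)+\rho\notin[0,L^v).$$
Replacing $m$ by $m+h$ adds $\rho$ modulo $L^v$. So at most $\varepsilon M'+1$ out of $M'$ consecutive members of a residue class modulo $h$ overflow. Hence at most $\varepsilon M+h$ out of any $M$ consecutive integers overflow.

To each $i$ attach at most $2t+1$ triples. One is $(h_i,v',\rho)$, from (6) for $W_i$. The others are $(h_i,z_j,\rho_j)$ and $(h_i,z_j+B,c_jL^{z_j}+\rho_j)$, from (5).

Put $m(\mathbf y)=m_0+\sum_i y_ih_i$. By (4) and $h_i=o(M)$, we can choose $m_0\geq0$ so that, for all $\mathbf y\in\{0,\dots,Y\}^r$, the number $m(\mathbf y)$ is less than $M$ and overflows for none of these triples.

Let $n(\mathbf y)=a+m(\mathbf y)d\in S$. Increasing $y_i$ by one adds $h_id$. By (6) and the absence of overflow, this leaves the digits in $W_i$ unchanged. By (5) and the absence of overflow, it increases the integer represented in $Z_j$ by exactly $c_j$. This proves (i) and (ii). ∎

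## 4. Proof of Theorem 6

Fix $t$, $r$ and the $c_j$ from Proposition 7. Encode $(B,a_1,\dots,a_t)$ as the word $\mathbf a\in(\Sigma^t)^B$ whose $j$th track is $(a_j)_B$. Put
$$\Phi_{\mathbf a}(y)=\big(\phi((a_j+c_jy)_B)\big)_{j\le t}\in\mathcal M^t.$$
A *context* is a tuple $\gamma=(\gamma_0,\dots,\gamma_t)\in\mathcal M^{t+1}$. It *accepts* $\mu\in\mathcal M^t$ if $\gamma_0\mu_1\gamma_1\cdots\mu_t\gamma_t\in F$.

In Proposition 7 the context varies with $\mathbf y$. To obtain a scheme we need a single context.

**Lemma 8.** *There are $\ell\ge2$ and $\mathcal W\subseteq(\mathcal M^t)^\ell$ with the following properties.*

*(a) Let $Y$ be arbitrary, and let $\mathbf a$ be given by Proposition 7. Then $(\Phi_{\mathbf a}(y+i\eta))_{0\le i<\ell}\in\mathcal W$ whenever $y,\eta\ge0$ and $y+(\ell-1)\eta\le Y$.*

*(b) If $\Theta\subseteq\mathcal M^t$ is nonempty and $\Theta^\ell\subseteq\mathcal W$, then a single context accepts every element of $\Theta$.*

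*Proof.* Let $\ell=s^r$ with $s$ large. Write $i\in[0,\ell)$ as $\sum_{b=1}^r i_bs^{b-1}$ with $0\le i_b<s$. A *table* consists of:

* functions $f_1,\dots,f_r:[0,\ell)\to\mathcal M$ such that $f_b(i)$ does not depend on $i_b$;
* a division of $1,\dots,r$ into $t+1$ consecutive, possibly empty, groups.

Multiplying the $f_b(i)$ within each group assigns a context to each $i$. There are at most $(r+1)^t|\mathcal M|^{rs^{r-1}}$ tables. Let $\mathcal W$ consist of the tuples $(\mu^{(i)})_{i<\ell}$ for which some table has its $i$th context accepting $\mu^{(i)}$, for all $i$.

For (a), put $\mathbf y(i)=(y+i_1\eta,\ i_2s\eta,\ \dots,\ i_rs^{r-1}\eta)$. Its coordinates sum to $y+i\eta$. Let $f_b(i)$ be the image under $\phi$ of the digits of $n(\mathbf y(i))$ in $W_b$. Here the infinite interval is cut at one common position above all nonzero digits. By (ii) this is a table. Statement (a) now follows from (i) and $n(\mathbf y(i))\in S$.

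For (b), suppose that no context accepts all of $\Theta$. Each table then accounts for at most $(|\Theta|-1)^\ell$ elements of $\Theta^\ell$. So
$$1\le(r+1)^t\,|\mathcal M|^{rs^{r-1}}\,(1-|\mathcal M|^{-t})^{s^r},$$
which is false for large $s$. ∎

In the next lemma, words and expansions are in base $K\ge2$.

**Lemma 9.** *Let $\psi$ be a morphism from $\{0,\dots,K-1\}^*$ onto a finite monoid $\mathcal N$, and let $\ell\ge2$. Call $(\psi(x_i))_{0\le i<\ell}$ a* pattern *if the words $x_i$ have equal length and their values form an arithmetic progression of difference $\ge0$.*

*There is $q\ge1$ such that, for all large $m$, some progression $P_m\subseteq[0,K^m)$ with difference $q$ and $\gg K^m$ terms has the following property: every $\ell$-tuple of elements of $\{\psi((x)_m):x\in P_m\}$ is a pattern.*

*Proof.* Choose a word $u$ such that $e=\psi(u)$ is an idempotent in the minimal ideal of $\mathcal N$. Let $\Gamma$ be the group $e\mathcal Ne$.

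Let $\mathcal H\subseteq\Gamma^\ell$ be the set of tuples $(\psi(ux_iu))_i$, with the $x_i$ as in the definition of a pattern. These tuples are themselves patterns. Since
$$\psi(ux_iu)\,\psi(ux_i'u)=\psi(u\,x_iux_i'\,u),$$
$\mathcal H$ is a subgroup. It contains the diagonal.

Let $N_i$ be the set of $g\in\Gamma$ such that $\mathcal H$ contains the tuple with $g$ in place $i$ and $e$ elsewhere. Conjugating by the diagonal shows that $N_i$ is a normal subgroup of $\Gamma$. Put $N=\bigcap_iN_i$. Then
$$(gN)^\ell\subseteq\mathcal H\qquad\text{for every }g\in\Gamma. \tag{7}$$

Choose $v$ so that fewer than $K^v/\ell^2$ words of length $v$ avoid the factor $u0$. For large $m$, put
$$f(x)=\psi(u\,(x)_m\,u),\qquad D(x)=f(x)^{-1}f(x+1),\qquad X=[\ell K^v,K^m-\ell K^v).$$
We claim that, for $x\in X$, the coset $D(x)N$ depends only on $x\bmod K^v$.

First let $x$ be any integer in $[0,K^m)$ such that $(x)_v$ contains $u0$. Write $(x)_m=\alpha u\beta$, where $\beta$ begins with $0$ and $|u\beta|\le v$. Then $(x+1)_m=\alpha u\beta'$, with $\beta'$ determined by $\beta$. Hence
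$$D(x)=\psi(u\beta u)^{-1}\psi(u\beta'u).$$
In this case $D(x)$ itself depends only on $x\bmod K^v$.

Now let $x,x'\in X$ be congruent modulo $K^v$, and fix $i$. For $0\le j<\ell$ with $j\ne i$, the map $\eta\mapsto x+(j-i)\eta$ on $\mathbb Z/K^v$ is at most $\ell$-to-one. So there is $\eta\in[0,K^v)$ such that $(x+(j-i)\eta)_v$ contains $u0$ for all $j\ne i$. Consider the tuples
$$\big(D(x+(j-i)\eta)\big)_j\qquad\text{and}\qquad\big(D(x'+(j-i)\eta)\big)_j.$$
Each is a quotient of two elements of $\mathcal H$, and so lies in $\mathcal H$. By the previous paragraph they agree outside place $i$. Thus $D(x)^{-1}D(x')\in N_i$. As $i$ was arbitrary, the claim follows.

Let $x_0=\ell K^v$. By the claim, there is $g\in\Gamma$ with $f(x_0+jK^v)\in f(x_0)g^jN$ as long as $x_0+jK^v\in X$. So $f$ takes its values in a single coset of $N$ on the set of $x\in X$ with $x\equiv x_0\pmod{|\Gamma|K^v}$. By (7), the corresponding numbers $[u\,(x)_m\,u]$ form a suitable $P_{m+2|u|}$, with $q=|\Gamma|K^{v+|u|}$. ∎

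*Proof of Theorem 6.* Consider words $\mathbf a\in(\Sigma^t)^B$, for arbitrary $B$, in which the last $b$ letters are marked. Let $\mathcal R$ be the language of the marked words satisfying:

* $0\le a_j+c_jy<L^B$ for all $j$ and all $0\le y<L^b$;
* $(\Phi_{\mathbf a}(y+i\eta))_{i<\ell}\in\mathcal W$ whenever $y,\eta\ge0$ and $y+(\ell-1)\eta<L^b$.

This language is regular. An automaton reading $\mathbf a$, $y$ and $\eta$ in parallel from the right can compute the digits of all the numbers $y+i\eta$ and $a_j+c_j(y+i\eta)$, because the carries are bounded. It can therefore test the inequalities and evaluate $\Phi_{\mathbf a}$. Guessing the digits of $y$ and $\eta$ gives a nondeterministic automaton for the marked words that violate a condition.

By Proposition 7 and Lemma 8(a), $\mathcal R$ contains words with arbitrarily large $b$. (Take $Y=L^b$; then $b\le B$ because $c_1\neq0$.) Apply the pumping lemma inside the marked suffix. We obtain
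$$\mathbf a_m=\mathbf p\,\mathbf q^m\,\mathbf s\in\mathcal R\qquad\text{for all }m\ge0,$$
where $\mathbf q$ is nonempty and all letters of $\mathbf q$ and $\mathbf s$ are marked.

Let $K=L^{|\mathbf q|}$. For a base-$K$ word $x$ of length $m$, put
$$\Psi(x)=\Phi_{\mathbf a_m}\big(L^{|\mathbf s|}[x]\big).$$
By the same bounded-carry computation, the fibres of $\Psi$ are regular languages. So $\Psi$ factors through a morphism $\psi$ onto a finite monoid. Since every $\mathbf a_m$ lies in $\mathcal R$, every pattern of $\psi$ is mapped into $\mathcal W$.

Take $q$ and $P_m$ from Lemma 9. The set $\Theta_m=\{\Psi((x)_m):x\in P_m\}$ satisfies $\Theta_m^\ell\subseteq\mathcal W$. By Lemma 8(b), a single context accepts all of $\Theta_m$. Represent its entries by words $u_0,\dots,u_t$ of bounded length.

The progression $P_m$ has $\gg K^m\asymp L^{|\mathbf a_m|}$ terms, and the lengths $|\mathbf a_m|$ form an arithmetic progression. We have obtained a $t$-scheme, with multipliers $c_jqL^{|\mathbf s|}$ and offsets $a_j+c_jL^{|\mathbf s|}\min P_m$. ∎

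This completes the proof of Theorem 1.

## 5. Exact exponents in prime bases

Let $L$ be prime. To bound $\tau$ from below, we must exclude schemes with few blocks.

If $L^i\mid c_j$, the last $i$ digits of block $j$ do not depend on $y$, and we can move them into $u_j$. So we assume from now on that $L\nmid c_j$ for all $j$. The blocks may then have different lengths, which will not matter. Write $s_j=\operatorname{sgn}c_j$.

The next lemma describes the long carries that occur when $y$ increases by one.

**Lemma 10.** *There is $Y_0$, depending only on $L$ and the $c_j$, with the following property. Let $n_j(y)=a_j+c_jy$ be nonnegative on $[0,Y_0]$ for all $j$. Then there are $v\ge1$ with $2L^{v+2}\le Y_0$, a set of integers $\Omega\subseteq[0,L^{v+2})$, and sets $J(y)\subseteq\{1,\dots,t\}$ for $y\in\Omega$, such that:*

*(a) Each $j$ lies in $J(y)$ for exactly $|c_j|$ values of $y$. Two indices $j,j'$ lie together in $J(y)$ for at most $\gcd(c_j,c_{j'})$ values of $y$.*

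*(b) Let $y\in\Omega$ and $0<h<L^2$, and consider the two numbers $n_j(y+hL^v)$ and $n_j(y+hL^v+1)$. Their digits below position $v$ do not depend on $h$. If $j\notin J(y)$, the two numbers agree in all positions $\ge v$. If $j\in J(y)$, they agree in all positions $\ge v+2$, and in positions $v+1,v,v-1$ they read*
$$(c_jh-1)_2\,(L-1)\ \text{ for the smaller number},\qquad (c_jh)_2\,0\ \text{ for the larger.}$$

*Proof.* Fix $v_0$ with $L^{v_0-1}>2\max c_j^2$. For $v\ge v_0$, let $E_j(v)$ be the set of $y\in\mathbb Z/L^v$ such that
$$\min\big(n_j(y),n_j(y+1)\big)\equiv-i\pmod{L^v}\qquad\text{for some }1\le i\le|c_j|. \tag{8}$$
This says exactly that $\lfloor n_j(y)/L^v\rfloor\ne\lfloor n_j(y+1)/L^v\rfloor$. The set $E_j(v)$ has $|c_j|$ elements, one for each $i$. Reduction maps $E_j(v+1)$ bijectively onto $E_j(v)$.

The size of $\bigcup_jE_j(v)$ is nondecreasing in $v$ and at most $\sum|c_j|$. So for some $v\le v_0+2\sum|c_j|$ it is the same at $v$ and at $v+2$. This bound on $v$ determines $Y_0$.

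Let $\Omega$ be the set of representatives of $\bigcup_jE_j(v+2)$, and put $J(y)=\{j:y\in E_j(v+2)\}$. Reduction modulo $L^v$ is injective on $\Omega$, so also $J(y)=\{j:y\in E_j(v)\}$.

This gives (b) for $j\notin J(y)$. For $j\in J(y)$, the two numbers are
$$N+c_jhL^v-i\qquad\text{and}\qquad N+c_jhL^v+|c_j|-i,$$
with $L^{v+2}\mid N$. Since $1\le i\le|c_j|<L^{v-1}$ and $L^2\nmid c_jh$, (b) follows.

The first part of (a) is clear. For the second, suppose that $j$ and $j'$ both lie in $J(y)\cap J(y')$. Modulo $L^{v+2}$ we have $c_j(y-y')\equiv\Delta$ and $c_{j'}(y-y')\equiv\Delta'$, where $\Delta$ and $\Delta'$ are differences of the corresponding indices $i$ in (8). So $c_{j'}\Delta\equiv c_j\Delta'$, and by the choice of $v_0$ this is an equality. Hence $|c_j|/\gcd(c_j,c_{j'})$ divides $\Delta$. At most $\gcd(c_j,c_{j'})$ indices in $[1,|c_j|]$ are pairwise congruent modulo this number. ∎

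For a bijective substitution, let $f(n)\in G$ be the image under $\phi$ of the expansion of $n$. Leading zeros do not matter, since $g_0=1$. Put
$$\delta(i)=g_{i-1}^{-1}g_i\qquad(1\le i<L),$$
and regard $\delta$ as a function on $\mathbb F_L^\times$.

### Proof of Theorem 2(b)

Write $\kappa=\kappa(G)$, and consider the following condition.

**(R)** For all $p\le\kappa$ and all distinct $\beta_1,\dots,\beta_p\in\mathbb F_L^\times$, the map $h\mapsto(\delta(\beta_1h),\dots,\delta(\beta_ph))$ from $\mathbb F_L^\times$ to $G^p$ is onto.

For random columns, the $\delta(i)$ are independent and uniform. Given the $\beta_i$, we can greedily find at least $(L-1)/p^2$ values of $h$ for which the sets $\{\beta_1h,\dots,\beta_ph\}$ are disjoint. So (R) fails with probability at most
$$\sum_{p\le\kappa}L^p\,|G|^p\,(1-|G|^{-p})^{(L-1)/p^2}\longrightarrow0.$$
Condition (R) implies that the columns generate $G$.

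Assume (R) and $L>2\kappa$. Suppose that a colour class of a fixed point has a $t$-scheme with $t<\kappa$. For offsets $\alpha=(\alpha_j)$ write
$$\Phi_\alpha(y)=\big(f(\alpha_j+c_jy)\big)_j\in G^t.$$
For $J\subseteq\{1,\dots,t\}$, let $\Delta_J\le G^t$ consist of the tuples that are constant on $J$ and equal to $1$ elsewhere.

**Claim.** *If all $\alpha_j+c_jy$ are nonnegative on $[0,Y_0]$, then the group generated by the elements $\Phi_\alpha(0)^{-1}\Phi_\alpha(y)$, $0\le y\le Y_0$, contains a $G^t$-conjugate of $\Delta_J$ for some nonempty $J$.*

Apply Lemma 10. Choose $j_0$ with $|c_{j_0}|$ maximal, and put $c=c_{j_0}$. By Lemma 10(a), there is $y\in\Omega$ such that $j_0\in J(y)$ and every $j\in J(y)$ has $\gcd(c_j,c)\ge|c|/t$.

For such $j$, dividing $c_j$ and $c$ by their gcd gives integers of absolute value at most $t<L/2$. So $c_j\equiv c\pmod L$ implies $c_j=c$. Let $J=\{j\in J(y):c_j=c\}$.

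For $1\le h<L$, the group in the claim contains
$$D(h)=\Phi_\alpha(y+hL^v)^{-1}\,\Phi_\alpha(y+hL^v+1).$$
By Lemma 10(b), the $j$th coordinate of $D(h)$ is independent of $h$ if $j\notin J(y)$. If $j\in J(y)$, it equals $P_j\,\delta(c_jh)^{s_j}P_j'$, with $P_j,P_j'\in G$ independent of $h$.

By (R), for each $x\in G$ there is $h_x$ such that $\delta(ch_x)^{\operatorname{sgn}c}=x$ and $\delta(c_jh_x)=1$ for all $j\in J(y)\setminus J$. Then $D(h_1)^{-1}D(h_x)$ has coordinates $(P_j')^{-1}xP_j'$ for $j\in J$, and $1$ elsewhere. This proves the claim.

We now realise a whole coset of such a group inside the scheme. Let $R=|G|^t\,2^{|G|^t}$. Take $b$ large, and then take a member of the scheme, with offsets $a$, that is valid for $0\le y\le2L^{Rb}$.

For $y^*$ uniform in $[0,L^{Rb})$, each segment
$$\alpha^{(i)}_j=\lfloor(a_j+c_jy^*)/L^{ib}\rfloor\bmod L^b\qquad(0\le i<R)$$
is uniform in $[0,L^b)$. Since $b$ is large, we can fix $y^*$ so that every $\alpha^{(i)}_j$ lies in $[\,|c_j|Y_0,\ L^b-|c_j|Y_0)$. For $0\le y_i\le Y_0$ there are then no carries between segments, so
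$$\Phi_a\Big(y^*+\sum_iy_iL^{ib}\Big)=\Phi_a(y^*)\prod_{i=R-1}^{0}\sigma_i^{-1}\,\Phi_{\alpha^{(i)}}(0)^{-1}\Phi_{\alpha^{(i)}}(y_i)\,\sigma_i .$$
Here $\sigma_i=\Phi_{\alpha^{(i-1)}}(0)\cdots\Phi_{\alpha^{(0)}}(0)$, and the product is taken in decreasing order of $i$.

As $y_i$ varies, the $i$th factor runs over a subset $X_i\subseteq G^t$ containing $1$. Some set $X$ occurs at least $|G|^t$ times among the $X_i$, and the product of that many copies of $X$ is $\langle X\rangle$. By the claim, the values of $\Phi_a$ on the scheme therefore include a set $\mu\Delta_J\mu'$, with $\mu,\mu'\in G^t$ and $J\ne\emptyset$.

The scheme is monochromatic. So there are constants $\gamma_i\in G$ such that $w_0\,\gamma_0x\gamma_1\cdots x\gamma_{|J|}$ is independent of $x\in G$. This gives $\kappa\le|J|\le t$, a contradiction. Together with part (a), we get $\tau=\kappa$. ∎

### Proof of Theorem 3(b)

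Write $G$ additively. The elements $\delta(i)=g_i-g_{i-1}$ form a basis of $G$ over $\mathbb Z/m$. Suppose there is a $t$-scheme with $t<\min(m,L)$. Then $\sum_jf(n_j(y))$ is constant on $[0,Y_0]$.

Apply Lemma 10, fix $y\in\Omega$, and consider the increment of this sum at $y+hL^v$. Taking $1\le h<L$, and then $h=L$, gives
$$\sum_{j\in J(y)}s_j\,\delta(c_jh)=C\quad(1\le h<L),\qquad\sum_{j\in J(y)}s_j\big(\delta(c_j)-g_{L-1}\big)=C, \tag{9}$$
with the same $C\in G$ throughout. Comparing the last equation with the case $h=1$ gives $\sum_{j\in J(y)}s_j\equiv0\pmod m$. Since $t<m$, this sum is $0$.

For $\beta\in\mathbb F_L^\times$, let $\mu_y(\beta)$ be the sum of the $s_j$ over those $j\in J(y)$ with $c_j\equiv\beta\pmod L$. The coefficient of $\delta(1)$ in the first sum in (9) is $\mu_y(h^{-1})$. So the integers $\mu_y(\beta)$ are all congruent modulo $m$. Any two of them differ by at most $t<m$, so they are equal. Their sum is $0$, so they all vanish.

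Now sum $\mu_y(c_1)=0$ over $y\in\Omega$. By Lemma 10(a),
$$\sum_{j:\ c_j\equiv c_1\ (\mathrm{mod}\ L)}c_j=0.$$
Reducing modulo $L$ shows that the number of terms is a multiple of $L$. This contradicts $t<L$. ∎

### Proof of Theorem 4

Taking $L$ copies of $(y)_B$, separated by zeros, gives an $L$-scheme, as in [1]. We show that every $t$-scheme has $L\mid t$. Congruences are modulo $L$ unless stated otherwise.

The first digit of each block is monotone in $y$. So we may restrict $y$ to an interval of length $Y_0$ on which all first digits are constant, and translate this interval to $[0,Y_0]$. The last digit of each block depends only on $y\bmod L$. Since the scheme is monochromatic, $\sum_jw_{n_j(y)}\in\mathbb Z/L$ depends only on $y\bmod L$.

Apply Lemma 10 and fix $y\in\Omega$. The increment of this sum at $y+hL^v$ does not depend on $h$. Let $L\nmid h$ and $j\in J(y)$, and let the word $(c_jh)_2$ have digits $\lambda_1,\lambda_0$, so that $\lambda_0\neq0$. By Lemma 10(b), the value of $w$ at the larger number minus its value at the smaller is, up to a constant independent of $h$,
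$$\lambda_1\lambda_0-\lambda_1(\lambda_0-1)-(\lambda_0-1)(L-1)\equiv\lambda_0+\lambda_1-1.$$
Therefore
$$V(h)=\sum_{j\in J(y)}s_j\big(c_jh+\lfloor c_jh/L\rfloor\big)$$
is constant modulo $L$ on the integers $0<h<L^2$ coprime to $L$. Comparing $h=1$ with $h=L+1$ gives
$$\sum_{j\in J(y)}|c_j|\equiv0. \tag{10}$$
We claim that also
$$\sum_{j\in J(y)}|c_j|^{-1}\equiv0. \tag{11}$$

For $L\le3$ this is the same as (10). Let $L\ge5$ and $L\nmid c$. For $1\le h<L$, the numbers $ch-L\lfloor ch/L\rfloor$ run through $1,\dots,L-1$. Summing their squares modulo $L^2$ gives Voronoi's congruence
$$\sum_{h=1}^{L-1}h\,\lfloor ch/L\rfloor\equiv\frac{c-c^{-1}}{12}.$$
Also $\sum_{h<L}h\equiv\sum_{h<L}h^2\equiv0$. Since $V$ is constant,
$$0\equiv\sum_{h=1}^{L-1}hV(h)\equiv\frac1{12}\sum_{j\in J(y)}\big(|c_j|-|c_j|^{-1}\big).$$
Together with (10), this proves (11).

Finally, sum (11) over $y\in\Omega$. By Lemma 10(a), the result is $\sum_j|c_j|\,|c_j|^{-1}\equiv t\equiv0$. ∎
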